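# One unstable eigenvalue or logarithmically many: nonlocal Turing instability at all intensities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breden, Payan, Reisch and Tang gave a computer-assisted proof that a nonlocal reaction–diffusion system, with one choice of coefficients and subdomains, has an instability threshold $\delta^*\in[2.428,2.46]$ and exactly one unstable eigenvalue for $\delta^*<\delta\le4$. They left open whether this holds for all $\delta>\delta^*$. We prove that it does, and we find $\delta^*$ in closed form. More generally, in one dimension, for all admissible coefficients, there is exactly one unstable eigenvalue for every $\delta>\delta^*$ if and only if the source and sensing intervals overlap or touch. If the two regions are separated, in any dimension, the number of unstable eigenvalues is asymptotic to $\pi^{-1}\log\delta$. The proofs are not computer-assisted.

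## 1. Introduction and results

Let $\Omega\subset\mathbb R^n$ be a smooth bounded connected domain, and write $\langle u,w\rangle=\int_\Omega uw$. Let $f,g\in L^\infty(\Omega)$ be nonnegative and nonzero. We study

$$
\begin{aligned}
\partial_tu&=\vartheta\Delta u+au+bv-u^3,\\
\partial_tv&=\Delta v+cu+dv+\delta f\,\langle g,u\rangle,
\end{aligned}\tag{1}
$$

with homogeneous Neumann boundary conditions and intensity $\delta\ge0$. The liver inflammation model of [1] is the case

$$
f=\mathbf 1_{\Omega_1}/|\Omega_1|,\qquad g=\mathbf 1_{\Omega_2}.\tag{2}
$$

Throughout we assume

$$
\vartheta>0,\qquad b>0,\qquad c\ge0,\qquad a+d<0,\qquad ad-bc>0.\tag{3}
$$

These are the modelling assumptions of [1], without the trivial case $b=0$. The larger eigenvalue of the reaction matrix is

$$
\omega=\tfrac12\Big(a+d+\sqrt{(a-d)^2+4bc}\Big),\qquad \max(a,d)\le\omega<0.
$$

Let $L_\delta$ be the linearization of (1) at $(0,0)$, acting on $L^2(\Omega)^2$. It has compact resolvent. Let $N(\delta)$ be the number of its eigenvalues with positive real part, counted with algebraic multiplicity.

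### Previous results

The best result I know for this problem is the following.

> **Theorem** (Breden–Payan–Reisch–Tang [1, Theorem 1.1]). Assume (2) and
> $$\begin{gathered}\Omega=(0,2),\quad \Omega_1=(\tfrac\pi4,\tfrac\pi2),\quad \Omega_2=(\tfrac\pi5,\tfrac\pi2+\tfrac14),\\ a=d=-3,\quad b=2,\quad c=3,\quad\vartheta=1.\end{gathered}\tag{4}$$
> There is $\delta^*\in[2.428,2.46]$ such that $(0,0)$ is linearly stable for $0\le\delta<\delta^*$, and $N(\delta)=1$ for $\delta^*<\delta\le4$.

Remark 1.2 of [1] reports numerical evidence that $N(\delta)=1$ for all $\delta>\delta^*$, and notes that a proof would need different ideas.

Computer-assisted eigenvalue counting has since been developed further, for example in [2], but it treats given parameter values. For rank-one feedback with arbitrary gain, Jacob and Morris [3] develop a general root-locus theory, with detailed conclusions for collocated systems, where input and output coincide. Guidotti and Merino [4] and Lou and Xin [5] show that rank-one feedback can cause oscillatory instability in scalar diffusion equations. None of these works determines $N(\delta)$ for (1) at large $\delta$.

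### New results

Let $H=-\Delta$ with Neumann conditions. Denote its eigenvalues by $0=\mu_0<\mu_1\le\cdots$, and let $f_j,g_j$ be the coefficients of $f,g$ in a real orthonormal eigenbasis. Put

$$
P(\lambda,\mu)=(\lambda+\vartheta\mu-a)(\lambda+\mu-d)-bc,\qquad
G(\lambda)=b\sum_{j\ge0}\frac{f_jg_j}{P(\lambda,\mu_j)}.
$$

The threshold follows from classical positivity arguments.

**Proposition 1 (any dimension).** For every $\delta>0$, the operator $L_\delta$ has exactly one real eigenvalue $\lambda_0(\delta)$ in $(\omega,\infty)$. It is algebraically simple and strictly increasing in $\delta$, and all other eigenvalues have smaller real part. It has the sign of $\delta-\delta^*$, where

$$
\delta^*=1/G(0)\in(0,\infty).
$$

Positivity does not show that the remaining eigenvalues are stable. Our two main theorems concern those eigenvalues.

**Theorem 2 (one dimension, all intensities).** Let $\Omega=(0,\ell)$. Suppose there is $p\in[0,\ell]$ such that $f$ and $g$ are nondecreasing on $(0,p)$ and nonincreasing on $(p,\ell)$. Then, for every $\delta>0$, every eigenvalue $\lambda\neq\lambda_0(\delta)$ of $L_\delta$ satisfies

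$$
\operatorname{Re}\lambda\le\omega<0.
$$

In particular, $N(\delta)=1$ for all $\delta>\delta^*$.

**Theorem 3 (any dimension).**

1. If the supports of $f$ and $g$ are at positive distance, then
$$
\lim_{\delta\to\infty}\frac{N(\delta)}{\log\delta}=\frac1\pi .
$$
2. If $\langle f,g\rangle>0$, then $\sup_{\delta>0}N(\delta)<\infty$.

The constant $1/\pi$ does not depend on the dimension, the geometry or the coefficients.

Indicators of two intervals whose closures meet satisfy the hypothesis of Theorem 2, with $p$ any common point of the closures. The two theorems therefore give a complete classification for intervals.

**Corollary 4.** Assume (2) and (3), with $\Omega,\Omega_1,\Omega_2$ intervals. Then

$$
N(\delta)=1\ \text{ for all }\delta>\delta^*
\quad\Longleftrightarrow\quad
\overline{\Omega_1}\cap\overline{\Omega_2}\ne\emptyset .
$$

If the closures are disjoint, then $N(\delta)\sim\pi^{-1}\log\delta$.

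In particular, the question left open in [1] has a positive answer.

**Corollary 5.** For the data (4), $N(\delta)=1$ for every $\delta\in(\delta^*,\infty)$, and all other eigenvalues satisfy $\operatorname{Re}\lambda\le\sqrt6-3$. With $z_\pm=3\pm\sqrt6$,

$$
\delta^*=\frac{3\sqrt6}{z_+\big(1-E(\sqrt{z_-})\big)-z_-\big(1-E(\sqrt{z_+})\big)},
$$

where

$$
E(k)=\frac{\sinh(\pi k/8)}{\pi k/8}\cdot
\frac{\sinh\frac{\pi k}5\,\cosh\big((2-\frac{3\pi}8)k\big)+\sinh\big((\frac74-\frac\pi2)k\big)\cosh\frac{3\pi k}8}{\sinh2k}.
$$

Evaluating this formula gives $E(\sqrt{z_-})\approx0.3702249$, $E(\sqrt{z_+})\approx0.2263437$ and $\delta^*\approx2.444562$. This agrees with the numerical value $2.44456$ reported in [1].

Finally, standard monotone methods show that $\delta^*$ is also the global threshold for the nonlinear system. This proves the pattern formation seen in the simulations of [1].

**Proposition 6 (any dimension).** Consider (1) with initial data in $C(\overline\Omega)^2$.

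1. If $0<\delta\le\delta^*$, every solution converges uniformly to $0$.
2. If $\delta>\delta^*$, there is a unique strictly positive steady state. It attracts every solution with nonnegative nonzero data, and it is nonconstant unless $f$ is constant.

The proof of Theorem 2 has three steps. Section 3 shows that a nonreal eigenvalue would contradict the injectivity of a scalar holomorphic function on a quadrant. Section 4 derives this injectivity from a doubling inequality $V(2s)\le4V(s)$. Section 5 proves that inequality by cutting a triangle into four. Theorem 3 is proved in Section 6 by potential theory.

## 2. The characteristic function

Set

$$
D=\begin{pmatrix}\vartheta&0\\0&1\end{pmatrix},\qquad
A=\begin{pmatrix}a&\sqrt{bc}\\ \sqrt{bc}&d\end{pmatrix}.
$$

Then $P(\lambda,\mu)=\det(\lambda+\mu D-A)$, and $A$ is symmetric with largest eigenvalue $\omega$. For $\mu\geq0$, the roots of $P(\cdot,\mu)$ are therefore real and at most $\omega-\min(1,\vartheta)\mu$. Hence the spectrum of $L_0$ lies in $(-\infty,\omega]$. Off this half-line $G$ is holomorphic, and

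$$
|G(\lambda)|\le\frac{b\,\|f\|_2\|g\|_2}{\operatorname{dist}(\lambda,(-\infty,\omega])^2}.\tag{5}
$$

Expanding in eigenfunctions gives

$$
G(\lambda)=\langle g,u\rangle,\qquad\text{where }(u,v)=(\lambda-L_0)^{-1}(0,f).\tag{6}
$$

The operator $L_\delta-L_0$ has rank one, and its perturbation determinant is $1-\delta G$. The Weinstein–Aronszajn formula [6, Ch. IV, §6] therefore gives:

> **(WA)** The eigenvalues of $L_\delta$ outside $(-\infty,\omega]$ are the zeros of $1-\delta G$. The algebraic multiplicity of an eigenvalue equals the order of the zero.

**Proof of Proposition 1.** The semigroup $e^{tL_0}$ is analytic, so its growth bound is at most $\omega$. It preserves nonnegativity because $b,c\ge0$. By (6),

$$
G(\lambda)=\int_0^\infty e^{-\lambda t}h(t)\,dt\qquad(\operatorname{Re}\lambda>\omega)
$$

for a continuous function $h\ge0$.

As $\lambda\downarrow\omega$, the term $j=0$ of $G$ tends to $+\infty$, because $f_0g_0>0$. The sum of the other terms stays bounded, because $\mu_1>0$. Thus $h\not\equiv0$, and on $(\omega,\infty)$ the function $G$ decreases from $+\infty$ to $0$ with $G'<0$. Also $|G(\lambda)|<G(\operatorname{Re}\lambda)$ for nonreal $\lambda$ with $\operatorname{Re}\lambda>\omega$. All the assertions now follow from (WA). ∎

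## 3. Nonreal eigenvalues and injectivity

Let $Q=\{z:\operatorname{Re}z>0,\ \operatorname{Im}z>0\}$, and define

$$
m(z)=\langle f,(H+z)^{-1}g\rangle=\sum_{j\geq0}\frac{f_jg_j}{\mu_j+z}.
$$

This function does not involve $a,b,c,d,\vartheta$ or $\delta$. Powers of $z$ are taken with the principal branch.

**Lemma 7.** Suppose that for some $\gamma\in(1,2)$,

$$
\operatorname{Im}\big(z^\gamma m'(z)\big)\ge0\qquad\text{for all }z\in Q.\tag{7}
$$

Then, for every $\delta>0$, all eigenvalues of $L_\delta$ with $\operatorname{Re}\lambda>\omega$ are real.

*Proof.* Put $F(z)=z+(\delta b/\vartheta)\,m(z)$. Since $\operatorname{Im}z^\gamma>0$ on $Q$, we have $\operatorname{Im}(z^\gamma F'(z))>0$ there. In particular $F'\neq0$.

We show that $F$ is injective by the Noshiro–Warschawski argument [7, Ch. 2]. The map $w=z^{1-\gamma}$ sends $Q$ conformally onto a convex sector. On that sector,

$$
\frac{dF}{dw}=\frac{z^\gamma F'(z)}{1-\gamma}
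$$

has negative imaginary part. Its average over any segment is therefore nonzero, so $F$ is injective on $Q$.

Now let $\lambda-\omega\in Q$, and factor $P(\lambda,\mu)=\vartheta(\mu+z_1)(\mu+z_2)$. For each $i$ there is a nonzero $\xi\in\mathbb C^2$ with $(\lambda-A)\xi=z_iD\xi$. Hence

$$
z_i=\frac{\lambda|\xi|^2-\xi^*A\xi}{\xi^*D\xi}\in Q.
$$

Partial fractions give

$$
1-\delta G(\lambda)=\frac{F(z_1)-F(z_2)}{z_1-z_2},
$$

where the right side means $F'(z_1)$ if $z_1=z_2$. In both cases it is nonzero. The lemma follows from (WA) and complex conjugation. ∎

## 4. A doubling condition implies (7)

In Sections 4 and 5, $\Omega=(0,\ell)$. Let $\tilde g$ be the even $2\ell$-periodic extension of $g$ to $\mathbb R$, and set

$$
V(s)=\frac12\int_0^\ell f(x)\int_{x-s}^{x+s}\tilde g(y)\,dy\,dx\qquad(s\ge0).
$$

The function $V$ is continuous and nondecreasing, and $0\le V(s)\le Cs$. For $\operatorname{Re}k>0$, the method of images gives

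$$
\big((H+k^2)^{-1}g\big)(x)=\int_{\mathbb R}\frac{e^{-k|x-y|}}{2k}\,\tilde g(y)\,dy.
$$

Since $e^{-kr}/k=\int_r^\infty e^{-ks}ds$, we obtain

$$
m(k^2)=\int_0^\infty e^{-ks}V(s)\,ds.\tag{8}
$$

The doubling condition we need is

$$
V(2s)\le4V(s)\qquad\text{for all }s>0.\tag{9}
$$

Fix

$$
\phi=\arctan2\in(\tfrac\pi3,\tfrac\pi2),\qquad \rho(s)=s\,e^{-s}\sin(s-\phi).
$$

**Lemma 8.** If $W:[0,\infty)\to[0,\infty)$ is nondecreasing and $W(2s)\le4W(s)$ for all $s>0$, then

$$
\int_0^\infty\rho(s)W(s)\,ds\ge0.
$$

*Proof.* The integral converges because $W$ grows at most quadratically. Put $s_j=\phi+j\pi$. The function $\rho$ is negative on $(0,s_0)$, positive on $(s_0,s_1)$, negative on $(s_1,s_2)$, and so on.

*Step 1: the tail.* For $s\ge\pi$,

$$
|\rho(s+\pi)|\le2e^{-\pi}|\rho(s)|,\qquad W(s+\pi)\le W(2s)\le4W(s).
$$

Since $8e^{-\pi}<1$, each positive lobe after $s_2$ dominates the following negative lobe. Thus $\int_{s_2}^\infty\rho W\ge0$.

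*Step 2: rescaling the lobe $(s_1,s_2)$.* Let $J=(s_1/2,s_2/2)$, which is contained in $(s_0,s_1)$. Since $\rho(2s)<0$ on $J$,

$$
\int_{s_1}^{s_2}\rho W=\int_J2\rho(2s)W(2s)\,ds\ge\int_J8\rho(2s)W(s)\,ds.
$$

It therefore suffices to prove $\int_0^{s_1}\tilde\rho\, W\ge0$, where

$$
\tilde\rho(s)=\rho(s)+8\rho(2s)\mathbf 1_J(s).
$$

*Step 3: $\tilde\rho\geq0$ on $J$.* Write $s=(\pi+\phi)/2+t$ with $0<t<\pi/2$. Then

$$
r(t):=\frac{8|\rho(2s)|}{\rho(s)}=\frac{16\,e^{-(\pi+\phi)/2-t}\sin2t}{\cos(t-\phi/2)}.
$$

We compute

$$
(\log r)'=-1+2\cot2t+\tan(t-\tfrac\phi2),\qquad
(\log r)''=-\frac4{\sin^22t}+\frac1{\cos^2(t-\phi/2)}.
$$

Since $|t-\phi/2|<\pi/3$, the second derivative is negative. Since $\tan\phi=2$, the first derivative vanishes at $t=\phi/2$. Therefore

$$
r(t)\le r(\phi/2)=\frac{32}{\sqrt5}\,e^{-\pi/2-\phi}<1.
$$

The last inequality holds because $\pi/2+\phi>2.67$ and $e^{2.67}>14.4>32/\sqrt5$.

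*Step 4: conclusion.* We now know that $\tilde\rho\le0$ on $(0,\phi)$ and $\tilde\rho\ge0$ on $(\phi,s_1)$. As $W$ is nondecreasing,

$$
\int_0^{s_1}\tilde\rho\, W\ge W(\phi)\int_0^{s_1}\tilde\rho.
$$

The function $\Psi(s)=e^{-s}[s\sin(s-\phi)+(s+1)\cos(s-\phi)]$ satisfies $\Psi'=-2\rho$. Using $s_1>4$ and $s_2>7$, we get

$$
\begin{aligned}
2\int_0^{s_1}\tilde\rho&=\Psi(0)+3\Psi(s_1)-4\Psi(s_2)\\
&=5^{-1/2}-3(s_1+1)e^{-s_1}-4(s_2+1)e^{-s_2}\\
&>5^{-1/2}-15e^{-4}-32e^{-7}>0.44-0.28-0.03>0.
\end{aligned}
$$

This proves the lemma. ∎

**Lemma 9.** If $V$ satisfies (9), then (7) holds with $\gamma=\frac12+\frac{2\phi}\pi\in(1,\frac32)$.

*Proof.* The function $Z(z)=\operatorname{Im}(z^\gamma m'(z))$ is harmonic in $Q$ and continuous on $\overline Q\setminus\{0\}$. It vanishes on the positive real axis. Differentiating (8) gives

$$
z^\gamma m'(z)=-\tfrac12k^{2\gamma-1}\int_0^\infty se^{-ks}V(s)\,ds,\qquad z=k^2.
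$$

On the positive imaginary axis, $k=t(1+i)$ with $t>0$, and $k^{2\gamma-1}$ has argument $\phi$. There Lemma 8 gives

$$
Z(z)=\frac{|k|^{2\gamma-1}}{2t^2}\int_0^\infty\rho(s)V(s/t)\,ds\ge0.
$$

The series for $m$ shows that $|Z(z)|\le\|f\|_2\|g\|_2|z|^{\gamma-2}$ on $Q$. For $\varepsilon>0$, consider the harmonic function

$$
Z(z)+\varepsilon\,\frac{\operatorname{Re}z+\operatorname{Im}z}{|z|^2}.
$$

It is nonnegative on both sides of $Q$. It is positive near $0$ because $\gamma>1$, and it tends to $0$ at infinity because $\gamma<2$. By the minimum principle it is nonnegative on $Q$. Let $\varepsilon\to0$. ∎

## 5. Proofs of Theorem 2 and Corollary 5

For intervals $I,J\subset(0,\ell)$, write $V_{I,J}$ for the function $V$ associated with $f=\mathbf 1_I$ and $g=\mathbf 1_J$. Null sets are ignored below. Note that $V$ is bilinear in $(f,g)$, and that (9) is preserved by nonnegative combinations and pointwise limits.

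**Lemma 10.** If $\overline I\cap\overline J\ne\emptyset$, then $V_{I,J}$ satisfies (9).

*Proof.* Steps 1–3 treat adjacent intervals, meaning disjoint intervals with a common endpoint.

*Step 1: unfolding.* By (8) and uniqueness of the Laplace transform, $V_{I,J}$ is unchanged if we exchange $I$ and $J$, or reflect both by $x\mapsto\ell-x$. So we may assume

$$
I=(p-\alpha,p),\qquad J=(p,p+\beta),\qquad q:=\ell-p\le p,
$$

with $0<\alpha\le p$ and $0<\beta\le q$. Define

$$
S_1=(0,\alpha)\cup(2p-\alpha,2p),\qquad
S_2=\bigcup_{j\ge0}\Big(2j\ell+\big[(0,\beta)\cup(2q-\beta,2q)\big]\Big).
$$

The extension $\tilde g$ is the indicator of $(p+S_2)\cup(-p-S_2)$. For $x\in I$ and $y=\pm(p+\eta)$ with $\eta\in S_2$, we have $|x-y|=(p\mp x)+\eta$. The numbers $p-x$ and $p+x$ run through the two parts of $S_1$. Hence

$$
2V_{I,J}(s)=\big|(S_1\times S_2)\cap T_s\big|,\qquad
T_s=\{(\xi,\eta):\xi,\eta>0,\ \xi+\eta<s\}.\tag{10}
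$$

*Step 2: initial intervals contain the most mass.* We claim that, for $S=S_1$ or $S=S_2$ and every bounded interval $K$,

$$
|S\cap K|\le|S\cap(0,|K|)|.\tag{11}
$$

The set $S$ is a union of blocks of a common length $l$, and the first block starts at $0$. The set $S_1$ has one gap. The gaps of $S_2$ alternate between the lengths $2q-2\beta$ and $2p$, starting with the shorter one. Gaps of length zero are allowed. In either case, any $j$ consecutive gaps have total length at least $\Lambda_j$, the total length of the first $j$ gaps.

Suppose $\mu=|S\cap K|\in(jl,(j+1)l]$. Then $K$ meets at least $j+1$ blocks, so it contains $j$ consecutive gaps. Thus $|K|\ge\mu+\Lambda_j$. Since $|S\cap(0,\mu+\Lambda_j)|=\mu$, this proves (11).

*Step 3: four triangles.* The triangle $T_{2s}$ is the union of

$$
T_s,\qquad(s,0)+T_s,\qquad(0,s)+T_s,\qquad(s,s)-T_s.
$$

Each has the form $(t_1,t_2)\pm T_s$. Apply (11) first in $\xi$ for fixed $\eta$, and then in $\eta$ for fixed $\xi$:

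$$
\begin{aligned}
\iint_{T_s}\mathbf 1_{S_1}(t_1\pm\xi)\,\mathbf 1_{S_2}(t_2\pm\eta)\,d\xi\, d\eta
&\le\iint_{T_s}\mathbf 1_{S_1}(\xi)\,\mathbf 1_{S_2}(t_2\pm\eta)\,d\xi\, d\eta\\
&\le\iint_{T_s}\mathbf 1_{S_1}(\xi)\,\mathbf 1_{S_2}(\eta)\,d\xi\, d\eta.
\end{aligned}
$$

Summing over the four triangles and using (10) proves (9) for adjacent intervals.

*Step 4: the general case.* The set $I\setminus J$ consists of at most two intervals, each adjacent to $J$. Cut $I\cap J$ into $M$ equal intervals $K_1,\dots,K_M$. Each $J\setminus K_i$ consists of at most two intervals adjacent to $K_i$. Therefore

$$
V_{I,J}-\sum_{i=1}^MV_{K_i,K_i}
$$

is a sum of functions associated with adjacent pairs, and so it satisfies (9). For fixed $s$, the definition of $V$ gives $V_{K,K}(s)\le C(s,\ell)|K|^2$. The subtracted sum is thus $O(1/M)$ pointwise. Let $M\to\infty$. ∎

**Proof of Theorem 2.** Every nonempty set $\{f>t\}$ or $\{g>t'\}$, with $t,t'>0$, is an interval whose closure contains $p$. By bilinearity,

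$$
V=\int_0^\infty\!\!\int_0^\infty V_{\{f>t\},\{g>t'\}}\,dt\,dt'.
$$

Lemma 10 shows that $V$ satisfies (9). By Lemmas 9 and 7, every eigenvalue with real part greater than $\omega$ is real. By Proposition 1 it equals $\lambda_0(\delta)$, which is simple. ∎

**Proof of Corollary 5.** Here $\Omega_1\subset\Omega_2$ and $\omega=\sqrt6-3$, so Theorem 2 gives the spectral assertions. Since $P(0,\mu)=(\mu+z_-)(\mu+z_+)$,

$$
G(0)=\frac{m(z_-)-m(z_+)}{\sqrt6}.
$$

The Green function of $H+k^2$ on $(0,2)$ is $\cosh(kx)\cosh(k(2-y))/(k\sinh2k)$ for $x\le y$. Writing $\Omega_2=(y_1,y_2)$, we get for $x\in\Omega_2$

$$
k^2\big((H+k^2)^{-1}g\big)(x)=1-\frac{\sinh(ky_1)\cosh(k(2-x))+\sinh(k(2-y_2))\cosh(kx)}{\sinh2k}.
$$

The interval $\Omega_1$ has centre $3\pi/8$ and half-length $\pi/8$. Averaging over it gives $m(k^2)=(1-E(k))/k^2$. The formula follows from $\delta^*=1/G(0)$ and $z_-z_+=3$. ∎

## 6. Proof of Theorem 3

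We use two classical results.

* **Ahlfors–Heins theorem** ([8]; see also [9, Ch. 7]). If $\Gamma\not\equiv0$ is bounded and holomorphic on $\operatorname{Re}k\geq0$, there is $\sigma\in[0,\infty)$ such that
$$
\lim_{t\to\infty}t^{-1}\log|\Gamma(te^{i\theta})|=-\sigma\cos\theta\quad\text{for almost every }\theta\in(-\tfrac\pi2,\tfrac\pi2).\tag{12}
$$
* **Compactness of subharmonic functions** [10, Theorem 4.1.9]. Consider a sequence of subharmonic functions on a domain that is locally uniformly bounded above. Either it tends to $-\infty$ locally uniformly, or it has a subsequence converging in $L^1_{\rm loc}$.

### Separated supports

Let $r>0$ be the distance between the supports of $f$ and $g$.

*Step 1: decay of $G$.* We claim that there are $C,c_1>0$ with

$$
|G(\lambda)|\le Ce^{-c_1|\lambda|^{1/2}}\qquad(\operatorname{Re}\lambda\ge0).\tag{13}
$$

We use Agmon's method of exponential weights. Let $(u,v)$ be as in (6). For $\tau>0$ put $w(x)=e^{2\tau\operatorname{dist}(x,\operatorname{supp}f)}$ and

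$$
X^2=\int_\Omega w\,(|u|^2+|v|^2),\qquad Y^2=\int_\Omega w\,(\vartheta|\nabla u|^2+|\nabla v|^2).
$$

Test the two equations with $w\bar u$ and $w\bar v$, and add them. Since $|\nabla w|\le2\tau w$ and $w=1$ on $\operatorname{supp}f$,

$$
2^{-1/2}\big(|\lambda|X^2+Y^2\big)\le|\lambda X^2+Y^2|\le C(\tau XY+X^2+X),
$$

with $C$ independent of $\tau$ and $\lambda$. Take $\tau$ to be a small fixed multiple of $|\lambda|^{1/2}$. For large $|\lambda|$, the first two terms on the right can be absorbed, which gives $X\le C/|\lambda|$. As $|G(\lambda)|\le\|g\|_2e^{-\tau r}X$, this proves (13) for large $|\lambda|$. For bounded $\lambda$, use (5).

*Step 2: passing to a half-plane.* Let $\kappa=\frac12\sqrt{-\omega}$, and set

$$
\Gamma(k)=G\big(\omega+(k+\kappa)^2\big),\qquad k=x+iy,\quad x>-\kappa.
$$

For $x\ge0$ and real $t$ we have $|(k+\kappa)^2+t^2|\ge\kappa^2$. So $\Gamma$ is bounded on $x\ge0$ by (5), and $\Gamma\not\equiv0$. By (WA), $N(\delta)$ is the number of zeros of $1-\delta\Gamma$ in

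$$
\mathcal U=\big\{x+\kappa>\sqrt{y^2+4\kappa^2}\big\}\subset\{x>\kappa,\ |y|<2x\}.
$$

Every ray with $|\theta|<\pi/4$ eventually lies in $\mathcal U$. Hence (13) shows that the constant $\sigma$ in (12) is positive.

*Step 3: the limiting distribution of zeros.* Put $R=\log\delta$ and

$$
\psi_R(k)=R^{-1}\log\big|1-e^R\,\Gamma(Rk)\big|\qquad(x>0).
$$

For $R\geq1$ these functions are subharmonic and uniformly bounded above. By (12), as $R\to\infty$ they converge almost everywhere to

$$
\psi(k)=\max(0,1-\sigma x).
$$

By the compactness theorem, they also converge to $\psi$ in $L^1_{\rm loc}$. So the positive measures $\frac1{2\pi}\Delta\psi_R$ converge vaguely to $\frac1{2\pi}\Delta\psi$.

The measure $\frac1{2\pi}\Delta\psi_R$ puts mass $1/R$ at $k_j/R$ for each zero $k_j$ of $1-\delta\Gamma$ in $x>0$, counted with multiplicity. The limit measure is $\frac\sigma{2\pi}\,dy$ on the line $x=1/\sigma$.

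Fix $0<\varepsilon<1/(4\sigma)$, $M>1/\sigma$ and $\eta\in(0,1)$. For large $R$, the set $R^{-1}\mathcal U\cap\{\varepsilon\le x\le M\}$ lies between the two compact sets

$$
\{\varepsilon\le x\le M,\ |y|\le(1\pm\eta)x\}.
$$

The limit measure gives these sets mass $(1\pm\eta)/\pi$, and gives their boundaries mass zero. Since $\eta$ is arbitrary,

$$
\#\{j:\ k_j\in\mathcal U,\ \varepsilon R\le\operatorname{Re}k_j\le MR\}=\frac R\pi+o(R).\tag{14}
$$

*Step 4: the remaining zeros.* If $M$ is large enough, (13) shows that $\mathcal U\cap\{x>MR\}$ contains no zeros for large $R$.

To treat $x<\varepsilon R$, fix an angle $\theta$ for which (12) holds, and put $\zeta_t=te^{i\theta}$. Choose $t_0\ge\max(1,\kappa)$ such that $|\Gamma(\zeta_t)|\ge e^{-2\sigma t}$ for $t\ge t_0$. For large $R$ and $t_0\le t\le\varepsilon R$,

$$
\tfrac12e^{-2\sigma t}\le|\Gamma(\zeta_t)-\delta^{-1}|\le(\|\Gamma\|_\infty+1)\prod_j\left|\frac{\zeta_t-k_j}{\zeta_t+\bar k_j}\right|.\tag{15}
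$$

The first inequality uses $2\sigma t\le R/2$. The second is Jensen's inequality for bounded holomorphic functions on the half-plane $x>0$.

Every factor in the product is at most $1$. For zeros in

$$
B_t=\{t\le x\le2t,\ |y|\le2x\},
$$

the factor is at most a constant $\chi<1$. By scaling, $\chi$ does not depend on $t$. So (15) shows that $B_t$ contains at most $Ct$ zeros, with $C$ independent of $t$, $\varepsilon$ and $R$. In the same way, (15) with $t=t_0$ shows that the fixed compact set $\{\kappa\le x\le t_0,\ |y|\le2x\}$ contains $O(1)$ zeros.

Summing over $t=2^it_0\le\varepsilon R$, we find at most $2C\varepsilon R+O(1)$ zeros in $\mathcal U\cap\{x<\varepsilon R\}$. Combine this with (14) and let $\varepsilon\to0$. We obtain $N(\delta)/R\to1/\pi$. ∎

### Overlapping supports

Suppose $\langle f,g\rangle>0$. By dominated convergence in the series for $G$,

$$
\lambda^2G(\lambda)\to b\langle f,g\rangle\qquad\text{as }|\lambda|\to\infty,\quad|\arg\lambda|\le3\pi/4.
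$$

For large $\lambda$ in this sector we can therefore write $G=b\langle f,g\rangle/\Theta^2$. Here $\Theta$ is holomorphic, real on the real axis, and $\Theta(\lambda)=\lambda(1+o(1))$. Cauchy's estimate gives $\Theta'\to1$ in $\operatorname{Re}\lambda\ge0$.

Let $\lambda$ be an unstable eigenvalue with $|\lambda|>R_0$, where $R_0$ is large and independent of $\delta$. By (WA), $\Theta(\lambda)$ is real, which forces $|\arg\lambda|<\pi/4$. On the vertical segment from $\operatorname{Re}\lambda$ to $\lambda$ we have $\operatorname{Re}\Theta'>0$, so $\operatorname{Im}\Theta$ is strictly monotone there. It vanishes at both ends. Hence $\lambda$ is real and equals $\lambda_0(\delta)$.

Finally, $G$ is holomorphic and nonconstant near the compact half-disc $\{\operatorname{Re}\lambda\ge0,\ |\lambda|\le R_0\}$. It therefore takes each value there a uniformly bounded number of times, counting multiplicity. So $N$ is bounded. ∎

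**Remark.** Overlap alone does not imply $N(\delta)\le1$, so Theorem 2 needs a geometric hypothesis. Given $K$, choose separated $\Omega_1,\Omega_2$ and a value of $\delta$ with $N(\delta)\ge K$. By (5) and Hurwitz's theorem, this inequality survives small $L^2$ perturbations of $g$. We can therefore make $\Omega_2$ overlap $\Omega_1$ while keeping $N(\delta)\ge K$. For $n=1$, add a second short interval to $\Omega_2$. For $n\ge2$, attach a thin tube.

## 7. Proof of Proposition 6

We use the standard theory of monotone semiflows [11] and Krasnosel'skii's uniqueness argument for sublinear problems.

Since $b,c,f,g\ge0$, the reaction term in (1) becomes order-preserving on bounded sets after adding a multiple of the identity. So mild solutions obey the comparison principle. A solution starting at a stationary subsolution or supersolution is monotone in time. If it is bounded, it converges uniformly to a steady state by parabolic compactness. We also use that $e^{-tH}$ and $(H+z)^{-1}$, for $t,z>0$, map nonnegative nonzero bounded functions to functions that are continuous and strictly positive on $\overline\Omega$.

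Write $\lambda_0=\lambda_0(\delta)$. Since $\delta G(\lambda_0)=1$, the nonnegative vectors

$$
\Phi=(\lambda_0-L_0)^{-1}(0,f),\qquad\Phi^*=(\lambda_0-L_0^*)^{-1}(g,0)
$$

are eigenvectors of $L_\delta$ and $L_\delta^*$ for $\lambda_0$. They are bounded by elliptic regularity. Their component equations, with $b>0$ and $\lambda_0>\max(a,d)$, show that they are strictly positive.

Let $\bar v=(H-d)^{-1}(c+\delta f\langle g,1\rangle)>0$. For all large $M$, the pair $M(1,\bar v)$ is a supersolution. As (1) is odd, its negative is a subsolution. So every solution is global and bounded.

*The case $\delta\le\delta^*$.* The solution starting at $M(1,\bar v)$ decreases to a steady state $U=(u,v)\ge0$. Testing the stationary equation with $\Phi^*$ gives

$$
\lambda_0\int_\Omega U\cdot\Phi^*=\int_\Omega u^3\Phi_1^*.
$$

Since $\lambda_0\le0$, we get $u=0$, and then $v=0$. By comparison and oddness, every solution tends to $0$.

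*The case $\delta>\delta^*$.* Now $\lambda_0>0$, so $\varepsilon\Phi$ is a subsolution for small $\varepsilon>0$. The solutions starting at $\varepsilon\Phi$ and at $M(1,\bar v)$ converge to strictly positive steady states.

To prove uniqueness, let $U=(u,v)$ and $\tilde U=(\tilde u,\tilde v)$ be strictly positive steady states. Let $\tau>0$ be maximal with $\tau U\le\tilde U$, and suppose $\tau<1$. Put $(w_1,w_2)=\tilde U-\tau U\ge0$ and $K=3\|\tilde u\|_\infty^2$. Then

$$
(\vartheta H-a+K)w_1\ge(\tau-\tau^3)u^3>0,\qquad(H-d)w_2\ge\delta f\langle g,w_1\rangle.
$$

So $w_1$ and $w_2$ are strictly positive on $\overline\Omega$, which contradicts the maximality of $\tau$. Hence $U\le\tilde U$, and by symmetry $U=\tilde U$.

A solution with nonnegative nonzero data is strictly positive for $t>0$. Indeed, $v$ feeds $u$ through $b>0$, and $u$ feeds $v$ through the nonlocal term. At time $1$ the solution therefore lies between $\varepsilon\Phi$ and $M(1,\bar v)$ for suitable $\varepsilon$ and $M$. By comparison it converges to $U$.

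Finally, if $U$ is constant, the second stationary equation forces $f$ to be constant. ∎

## References

[1] M. Breden, M. Payan, C. Reisch, B. Q. Tang, *Turing instability for nonlocal heterogeneous reaction-diffusion systems: a computer-assisted proof approach*, arXiv:2504.05066 (2025).

[2] M. Breden, M. Cadiot, A. Zurek, *Constructive existence proofs and stability of stationary solutions to parabolic PDEs using Gegenbauer polynomials*, arXiv:2603.27198 (2026).

[3] B. Jacob, K. Morris, *Root locii for systems defined on Hilbert spaces*, arXiv:1409.7081 (2014).

[4] P. Guidotti, S. Merino, *On Wiener's violent oscillations, Popov's curves and Hopf's supercritical bifurcation for a scalar heat equation*, arXiv:2007.04958 (2020).

[5] Y. Lou, M.-Z. Xin, *Stability and instability of the unique positive steady state for a nonlocal population equation*, arXiv:2610.02620 (2026).

[6] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

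[7] P. L. Duren, *Univalent Functions*, Springer, 1983.

[8] L. Ahlfors, M. Heins, *Questions of regularity connected with the Phragmén–Lindelöf principle*, Ann. of Math. (2) 50 (1949), 341–346.

[9] R. P. Boas, *Entire Functions*, Academic Press, 1954.

[10] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[11] H. L. Smith, *Monotone Dynamical Systems*, American Mathematical Society, 1995.
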